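\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[A deletion inequality for Condorcet domains]{A deletion inequality for Condorcet domains and an upper bound on their size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal Arrow's single-peaked domain splits into two halves, and so it is twice as large as a domain with one alternative fewer. General Condorcet domains have no known recursion of this kind. We prove that a numerical version nevertheless holds: deleting a suitable alternative from any maximal Condorcet domain reduces its size by a factor smaller than $20/7$.

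The proof attaches a graph to the pairs of adjacent alternatives in the preferences of a domain. We show that this graph is a forest, derive an exact formula for the total size of the one-element deletions, and estimate the terms of the formula by a charging argument.

It follows that every Condorcet domain on $n$ alternatives has $O(n^{-6/7}(20/7)^n)$ preferences, where $20/7<2.858$. No peak-pit or connectedness assumption is made. We also obtain Fishburn's conjectured inequality $f(n+m)\le f(n+1)f(m+1)$ for the maximum size $f$, for $m\le3$ and all $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $A$ be a set of $n$ \textbf{alternatives}, and let $\LL(A)$ be the set of linear orders, or \textbf{preferences}, on $A$. We write a preference as a word, with the best alternative on the left. A \textbf{domain} is a nonempty subset $\D\subseteq\LL(A)$, and $\D_S$ denotes the set of restrictions of its members to $S\subseteq A$. We say that the pattern $abc$ \textbf{occurs} if $abc\in\D_{\{a,b,c\}}$.

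\begin{definition}[Condorcet domains]
A domain is a \textbf{Condorcet domain} if there are no alternatives $a,b,c$ for which $abc$, $bca$ and $cab$ all occur. It is \textbf{maximal} if it lies in no larger Condorcet domain on $A$. The largest size of a Condorcet domain on $n$ alternatives is denoted by $f(n)$.
\end{definition}

These are the domains on which majority voting by an odd number of voters is always transitive.

\begin{example}\label{ex:three}
The single-peaked domain $\{abc,bac,bca,cba\}$ and the domain $\{abc,acb,bca,cba\}$ are maximal Condorcet domains. In the first, $b$ is never last. In the second, $a$ is never in the middle.
\end{example}

The determination of $f(n)$ heads the list of open problems in mathematical social science of Kim--Roush--Intriligator \cite{KRI92}. Its values for $n\le8$ are
\[
1,\ 2,\ 4,\ 9,\ 20,\ 45,\ 100,\ 224;
\]
see \cite{F97,F02,ALLMR25,LMR24}. Fishburn's replacement scheme \cite{F97} gives $f(n+m-1)\ge f(n)f(m)$, and Raz \cite{R00} proved that $f(n)\le C^n$ for some constant $C$. Hence the \textbf{growth rate}
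\[
\lambda\coloneqq\lim_{n\to\infty}f(n)^{1/n}
\]
exists and is finite. Karpov--Markstr\"om--Moros--Riis--Zhou \cite{KMMRZ26} recently proved $\lambda>2.23488$. Fishburn \cite{F02} conjectured that
\begin{equation}\label{eq:Fishburn}
f(n+m)\le f(n+1)f(m+1),
\end{equation}
and noted that this would give $\lambda<2.591$.

Small explicit upper bounds are known under structural assumptions. Coherent domains have fewer than $4^n$ members (see \cite[\S3]{KMMRZ26}). The members of a tiling domain \cite{DKK12} are the cutpaths of a pseudoline arrangement, whose number is at most $3^n$ by Knuth \cite{K92} and $O(2.487^n)$ by Felsner--Valtr \cite{FV11}. The last two bounds rely on planarity, which general Condorcet domains lack.

\medskip

Our starting point is the recursive structure of maximal Arrow's single-peaked domains. Slinko \cite{S19} showed that such a domain splits into two maximal Arrow's single-peaked domains on $n-1$ alternatives. Tran--Tran--Tsujie \cite{TTT26} showed that this splitting, together with a merging operation, characterizes these domains and identifies them with regular vines and with MAT-labeled complete graphs. In particular, deleting a suitable alternative exactly halves the domain.

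One may ask how much of this survives for an arbitrary maximal Condorcet domain. Karpov--Markstr\"om--Riis--Zhou \cite[\S5]{KMRZ26} remark that little is known about the loss of size caused by a deletion, and base their computer search on the empirical observation that the largest domains have large restrictions. The trivial bound on the loss is a factor of $n$.

\subsection{Main results}

We show that, on average over the deleted alternative, the loss is bounded by a constant smaller than $3$.

\begin{theorem}\label{thm:main}
Let $\D$ be a maximal Condorcet domain on a set $A$ of $n\ge3$ alternatives. Then
\begin{equation}\label{eq:main}
\sum_{a\in A}\bigl|\D_{A\setminus\{a\}}\bigr|\ \ge\ \frac{7n+6}{20}\,|\D|.
\end{equation}
\end{theorem}

The proof has two steps. First we consider \emph{junctions}, the places in a preference where two alternatives are adjacent. We join two junctions when a third alternative can travel through the adjacent pair. The resulting graph is a forest (Theorem~\ref{thm:forest}), and counting its edges gives an exact formula for the left side of \eqref{eq:main} (Corollary~\ref{cor:identity}). We then bound the correction term in this formula from below by a charging argument (Theorem~\ref{thm:charging}).

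The general strategy, in which one bounds the effect of a single deletion by moving charges between different members of a family, is borrowed from the work of Sharir--Welzl \cite{SW06} on triangulations.

\subsection{Applications}

Theorem~\ref{thm:main} gives $f(n)<\frac{20}{7}f(n-1)$ for every $n\ge2$. Together with \cite{KMMRZ26}, this yields
\[
2.23488<\lambda\le\frac{20}{7}<2.858
\]
(Corollary~\ref{cor:size}). To our knowledge, no bound below $3$ has appeared for arbitrary Condorcet domains. We also obtain \eqref{eq:Fishburn} for $m\le3$ and all $n$ (Corollary~\ref{cor:Fishburn}).

We do not determine $\lambda$, and we do not reach the bound $2.591$ predicted by Fishburn. Proposition~\ref{prop:limit} shows that, in the class of domains covered by our proof, the constant $20/7$ in the deletion inequality cannot be replaced by anything smaller than $8/3$.

\section{Preliminaries}

\subsection{Triple-closed domains}

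The six orders on a triple form two \textbf{cycles}, $\{abc,bca,cab\}$ and $\{acb,cba,bac\}$. Thus at most four patterns occur on each triple in a Condorcet domain. We use maximality only through the following property.

\begin{definition}[Triple-closed domains]
A domain $\D$ is \textbf{triple-closed} if it contains every $\omega\in\LL(A)$ all of whose restrictions to triples occur in $\D$.
\end{definition}

Adding such an $\omega$ to $\D$ creates no new pattern, so maximal Condorcet domains are triple-closed. Until the end of Section~\ref{sec:charging}, we fix a triple-closed Condorcet domain $\D$ on $n\ge3$ alternatives. The letters $\alpha,\beta,\gamma$ denote possibly empty subwords. Reversing all preferences preserves our assumptions, so each statement below has a mirror image.

The next lemma is well known for maximal domains; see \cite{PS19}.

\begin{lemma}\label{lem:majority}
The majority relation of three members of $\D$ is a member of $\D$.
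\end{lemma}

\begin{proof}
It suffices to show that, on each triple, the majority relation is one of the three given patterns. This is clear if two of them coincide. Otherwise exactly two lie in the same cycle, and we may call them $abc$ and $bca$. The third is $bac$, $cba$ or $acb$, and the majority is then $bac$, $bca$ or $abc$, respectively.
\end{proof}

\subsection{Moves}

For $a\in A$, the members of a fiber of the restriction map $\D\to\D_{A\setminus\{a\}}$ differ only in the position of $a$. We order each fiber by this position.

\begin{definition}[Moves]
Let $\omega\in\D$ and $a\in A$. We say that $a$ has a \textbf{right move} in $\omega$ if $\omega$ is not the last member of its fiber. The \textbf{result} of the move is the next member, and its \textbf{block} is the set of alternatives that $a$ passes. The move is \textbf{short} if the block has one element, and \textbf{long} otherwise. \textbf{Left moves} are defined symmetrically. The pair $(\omega,a)$ is \textbf{rigid} if $a$ has no move in $\omega$.
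\end{definition}

A move is thus specified by a preference, an alternative and a direction. Put
\[
T\coloneqq\sum_{a\in A}\bigl|\D_{A\setminus\{a\}}\bigr|.
\]
Since $T$ is the total number of fibers, there are $n|\D|-T$ right moves and equally many left moves.

\begin{lemma}\label{lem:block}
If $Q$ is the block of a move of $a$, then no member of $\D$ ranks $a$ between two elements of $Q$.
\end{lemma}

\begin{proof}
Let the move lead from $\omega$ to $\omega'$, and let $\tau\in\D$. By Lemma~\ref{lem:majority}, the majority relation $\mu$ of $\omega,\omega',\tau$ lies in $\D$. It agrees with $\tau$ on the pairs $\{a,q\}$ with $q\in Q$, and with both $\omega$ and $\omega'$ on all other pairs. Hence $\mu$ lies weakly between $\omega$ and $\omega'$ in their fiber, and so equals one of them. Therefore $\tau$ ranks $a$ before all of $Q$ or after all of $Q$.
\end{proof}

\subsection{Junctions and separators}

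\begin{definition}[Junctions]
A \textbf{junction} is a preference $\alpha\,xz\,\beta\in\D$ with two adjacent alternatives marked. Its \textbf{pair} is the ordered pair $(x,z)$. The alternatives in $\alpha$ are on its \textbf{left side}, and those in $\beta$ are on its \textbf{right side}. The junction is \textbf{active} if, in this preference, $x$ has a right move or $z$ has a left move. Otherwise it is \textbf{idle}.
\end{definition}

We say that a right move of $x$ or a left move of $z$ \textbf{starts} at this junction. Every move starts at exactly one junction.

\begin{lemma}\label{lem:types}
The moves starting at an active junction are either two short moves or a single long move.
\end{lemma}

\begin{proof}
Let the pair be $(x,z)$. Clearly $x$ has a short right move if and only if $z$ has a short left move. Suppose that $x$ has a long right move. Its block contains $z$ and another alternative $q$. A left move of $z$ would produce the pattern $zxq$, contrary to Lemma~\ref{lem:block}. The case of a long left move of $z$ is symmetric.
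\end{proof}

\begin{definition}[Separators]
An alternative $y$ \textbf{separates} $(x,z)$ if $yxz$, $xyz$ and $xzy$ all occur.
\end{definition}

\begin{lemma}\label{lem:sides}
If $y$ separates $(x,z)$, then $y$ is on the same side of all active junctions with pair $(x,z)$.
\end{lemma}

\begin{proof}
The pattern $zyx$ does not occur, since it forms a cycle with $yxz$ and $xzy$. Carry out a move starting at an active junction with pair $(x,z)$. In the result, $z$ precedes $x$. If $y$ was on the left side, it still precedes $x$, so $yzx$ occurs. If $y$ was on the right side, it still follows $z$, so $zxy$ occurs. These two patterns form a cycle with $xyz$, so they cannot both occur.
\end{proof}

We call $y$ \textbf{misplaced} at a junction $v$ if $y$ separates the pair of $v$ and some active junction with this pair has $y$ on the other side. By Lemma~\ref{lem:sides}, every active junction with this pair then has $y$ on the other side. In particular, $v$ is idle.

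\section{The junction forest}

\begin{definition}[Links]
A \textbf{link} is a pair $(\omega,y)$ such that $y$ has both a left and a right move in $\omega$. We call $y$ its \textbf{mover}. Write $\omega=\alpha\,xyz\,\beta$. The results of the two moves each contain a junction with pair $(x,z)$, and we regard the link as an edge between these two junctions. The graph formed by all junctions and links is denoted by $\Gamma$.
\end{definition}

The following facts are immediate from the definition.
\begin{itemize}
\item All junctions in a component of $\Gamma$ have the same pair, and every mover in the component separates this pair.
\item Along a link, the mover changes sides. All other alternatives keep their sides and their relative order.
\item A junction lies on at most one link with a given mover $y$, because $\omega$ is recovered by placing $y$ between $x$ and $z$.
\end{itemize}

\begin{theorem}\label{thm:forest}
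The movers along a non-backtracking walk in $\Gamma$ are distinct. Consequently, $\Gamma$ is a forest, and each of its components contains at most one active junction.
\end{theorem}

\begin{proof}
Suppose that a mover is repeated. Take a shortest subwalk with at least two links whose first and last links have the same mover $y$. Consecutive links have different movers, so the subwalk has another mover $y'$. By minimality, $y'$ moves exactly once in the subwalk. The endpoints of the first and last links therefore realize all four choices of sides for $y$ and $y'$.

Let $(x,z)$ be the pair of these four junctions. Write $\{y,y'\}=\{p,q\}$, where $p$ precedes $q$ at the junction having both on the right. Then $pxq$, $qxp$ and $xpq$ occur. The pattern $pqx$ would complete a cycle, so the junction having both on the left shows $qpx$. Since $z$ is adjacent to $x$ at all four junctions, the patterns
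\[
pxq,\ qxp,\ xpq,\ qpx\qquad\text{and}\qquad pzq,\ qzp,\ zpq,\ qpz
\]
occur. No further patterns can occur on these two triples. Thus $q$ is never between $p$ and $x$, and never between $p$ and $z$. However, $q$ is a mover, so some preference contains the consecutive subword $xqz$. In that preference $q$ is between $p$ and one of $x,z$, a contradiction.

Along a cycle of $\Gamma$, every mover would change sides an even number of times and hence be repeated. So $\Gamma$ is a forest. Finally, a mover on the path between two distinct junctions is on opposite sides at the two ends. By Lemma~\ref{lem:sides}, the ends are not both active.
\end{proof}

Call a component of $\Gamma$ \textbf{idle} if it has no active junction. We use the notation
\begin{align*}
N&\coloneqq\#\{\text{idle junctions}\}, & J&\coloneqq\#\{\text{long moves}\},\\
U&\coloneqq\#\{\text{idle components}\}, & R&\coloneqq\#\{\text{rigid pairs}\}.
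\end{align*}

\begin{corollary}\label{cor:identity}
We have
\begin{align}
T&=|\D|+N+\tfrac12J,\label{eq:T}\\
3T&=(n+1)|\D|+\tfrac12J+U+R.\label{eq:3T}
\end{align}
\end{corollary}

\begin{proof}
Let $S$ be the number of junctions at which two short moves start. By Lemma~\ref{lem:types}, counting moves and junctions gives
\[
2(n|\D|-T)=2S+J,\qquad (n-1)|\D|=S+J+N.
\]
Eliminating $S$ gives \eqref{eq:T}.

By Theorem~\ref{thm:forest}, a component with an active junction has as many links as idle junctions, while an idle component has one link fewer. So there are $N-U$ links. Counting the pairs $(\omega,a)$ by inclusion and exclusion, we get
\[
n|\D|=R+2(n|\D|-T)-(N-U).
\]
That is, $2T=n|\D|-N+U+R$. Adding \eqref{eq:T} gives \eqref{eq:3T}.
\end{proof}

\begin{example}
Both domains in Example~\ref{ex:three} have $T=6$. The first has the links $(bac,a)$ and $(bca,c)$ and the rigid pairs $(abc,c)$ and $(cba,a)$, and $(N,J,U,R)=(2,0,0,2)$. In the second, $a$ has a long move in each preference, and $(N,J,U,R)=(0,4,0,0)$.
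\end{example}

\section{Counting idle junctions}\label{sec:charging}

Equation \eqref{eq:3T} already gives a deletion inequality with constant $3$. To improve on it, we show that $\frac12J+U+R$ is at least a fixed fraction of $T-|\D|$.

\begin{theorem}\label{thm:charging}
We have $N\le3J+7U+7R$.
\end{theorem}

We first cover the idle junctions by three kinds of local configurations. We then charge each configuration to a long move, an idle component or a rigid pair.

\subsection{Tracks and panels}

\begin{definition}[Tracks and panels]
A \textbf{slide} is a link whose two moves are short. A \textbf{track} is a component of the graph formed by all junctions and slides. It is \textbf{idle} if it has no active junction. A \textbf{panel} is a set of three consecutive slides in a track.
\end{definition}

A slide joins junctions $\alpha\,xzy\,\beta$ and $\alpha\,yxz\,\beta$ with pair $(x,z)$. We say that it leads \textbf{rightward} from the first and \textbf{leftward} from the second. A junction has at most one slide in each direction, so every track is a path, possibly with a single junction.

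A panel carries $xz$ across three alternatives $p,q,r$, from $\alpha\,xzpqr\,\beta$ to $\alpha\,pqrxz\,\beta$. Its \textbf{center} is $q$, and its three \textbf{positions} are
\begin{equation}\label{eq:positions}
\pi_1=\alpha\,xz\,pqr\,\beta,\qquad
\pi_2=\alpha\,x\,pqr\,z\,\beta,\qquad
\pi_3=\alpha\,pqr\,xz\,\beta.
\end{equation}
Both $x$ and $z$ separate $(p,q)$ and $(q,r)$, as the four junctions of the panel show.

The \textbf{middle position} $\pi_2$ also lies in $\D$. Indeed, on a triple without $z$ it agrees with $\pi_1$, and on a triple without $x$ it agrees with $\pi_3$. On a triple $\{x,y,z\}$ it agrees with $\pi_1$ unless $y\in\{p,q,r\}$. In that case it shows $xyz$, which occurs because $y$ is a mover.

A panel is determined by $i$, $\pi_i$ and its center. Hence a pair $(\omega,q)$ arises as a position and center of at most three panels, and $\omega$ is the middle position of at most one of them.

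\subsection{Forks}

\begin{definition}[Forks]
A \textbf{right fork} is a set of two preferences
\[
\{\alpha\,xab\,\beta,\ \alpha\,xba\,\beta\}\subseteq\D
\]
such that $a$ has a left move in the first and $b$ has a left move in the second. Denote the results of these moves by
\[
\omega_a=\cdots a\cdots xb\,\beta,\qquad \omega_b=\cdots b\cdots xa\,\beta.
\]
The junction $(x,b)$ of $\omega_a$ and the junction $(x,a)$ of $\omega_b$ are the \textbf{prongs} of the fork. A prong is \textbf{short} if the move producing it is short.

The \textbf{weight} of a short prong is $2$ if it has a rightward slide, and $1$ otherwise. Other prongs have weight $0$. The weight $\wt(F)$ of a fork $F$ is the sum of the weights of its prongs. \textbf{Left forks} and their weights are defined symmetrically.
\end{definition}

\begin{example}
In the domain $\{abc,bac,bca,cba\}$, the set $\{bac,bca\}$ is a right fork of weight $2$. Its prongs are the two idle junctions.
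\end{example}

\begin{lemma}\label{lem:prong}
At a prong of a right fork, exactly one alternative is misplaced, and it is on the left side. In particular, the prong is idle. A junction is a prong of at most one right fork.
\end{lemma}

\begin{proof}
Consider the prong $(x,b)$ of $\omega_a$. The alternative $a$ separates $(x,b)$, and the junction $(x,b)$ of $\alpha\,xba\,\beta$ is active. Only $a$ has different sides at these two junctions. By Lemma~\ref{lem:sides}, it is the only misplaced alternative at the prong. So the prong determines $a$, and hence the fork.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $|\tau|$ denote the number of junctions of a track $\tau$. Then
\begin{equation}\label{eq:cover}
N\le\sum_{\text{\rm forks }F}\wt(F)+\#\{\text{\rm panels}\}+\sum_{\text{\rm idle tracks }\tau}\min\{3,|\tau|\}.
\end{equation}
\end{lemma}

\begin{proof}
An idle track $\tau$ contains $\max\{|\tau|-3,0\}$ panels, so its junctions are accounted for.

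Any other track has exactly one active junction $v$. Suppose that it has $k\ge1$ junctions rightward of $v$. Let $v$ be the junction $(x,b)$ of $\alpha\,xba\,\beta$. The first slide shows that $\alpha\,xab\,\beta$ and $\alpha\,axb\,\beta$ lie in $\D$. A long right move of $x$ starting at $v$ would have both $a$ and $b$ in its block, contrary to Lemma~\ref{lem:block}. By Lemma~\ref{lem:types}, a left move of $b$ starts at $v$.

Thus $\{\alpha\,xab\,\beta,\alpha\,xba\,\beta\}$ is a right fork, and the rightward neighbor of $v$ is a short prong of weight $\min\{k,2\}$. The $k$ slides rightward of $v$ contain $\max\{k-2,0\}$ panels. These two numbers add up to $k$. The junctions leftward of $v$ are treated symmetrically, and no prong or panel is used twice.
\end{proof}

Call a right fork \textbf{open} if $b$ has a short right move in $\omega_a$ and $a$ has a short right move in $\omega_b$. In that case write $\beta=u\gamma$. The results of these moves are
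\[
\cdots a\cdots xub\,\gamma\qquad\text{and}\qquad\cdots b\cdots xua\,\gamma.
\]
Their junctions with pair $(x,u)$ are the \textbf{tips} of the fork, denoted by $v_a$ and $v_b$, respectively.

\begin{lemma}\label{lem:tips}
The following hold for open right forks.
\begin{enumerate}[(1)]
\item Neither $a$ nor $b$ is a mover in a component of $\Gamma$ with pair $(x,u)$.
\item At least one tip of the fork lies in an idle component.
\item No component contains tips of two different open right forks.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The patterns
\[
xab,\ xba,\ axb,\ bxa\qquad\text{and}\qquad abu,\ bau,\ aub,\ bua
\]
occur, and hence no others occur on these triples. So $a$ and $b$ never both precede $x$, and they never both follow $u$. They are therefore on opposite sides of every junction with pair $(x,u)$. A link changes the side of just one alternative, so its mover is neither $a$ nor $b$.

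(2) The alternative $a$ separates $(x,u)$. By (1), it is on the left throughout the component of $v_a$, and on the right throughout the component of $v_b$. By Lemma~\ref{lem:sides}, these components do not both contain an active junction.

(3) Suppose that a component with pair $(x,u)$ contains a tip $v$ of a fork with alternatives $a,b$, and a tip $v'$ of a fork with alternatives $a',b'$. Choose the names so that $v=v_a$ and $v'=v_{a'}$. Then $b$ immediately follows $u$ at $v$, and $b'$ immediately follows $u$ at $v'$. By (1), both $b$ and $b'$ stay on the right side throughout the component, and their relative order never changes. Hence $b=b'$.

Suppose that $v\ne v'$, and let $y$ be a mover on the path between them. By (1), $y\notin\{a,a',b\}$. By Theorem~\ref{thm:forest}, $y$ is on opposite sides at $v$ and $v'$, so these two junctions show $yxb$ and $xby$. The link with mover $y$ shows $xyb$. Thus $y$ separates $(x,b)$.

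Now the first fork has the active junction $(x,b)$ in $\alpha\,xba\,\beta$, where $y$ has the same side as at $v$. Likewise, the second fork has an active junction with pair $(x,b)$ where $y$ has the same side as at $v'$. This contradicts Lemma~\ref{lem:sides}.

So $v=v'$. Exchanging $u$ and $b$ in its preference gives a common prong of the two forks, and they coincide by Lemma~\ref{lem:prong}.
\end{proof}

\subsection{The charging argument}

Call a rigid pair $(\omega,q)$ \textbf{crowded} if the junction immediately before $q$ is a prong of a right fork and the junction immediately after $q$ is a prong of a left fork.

\begin{lemma}\label{lem:panel}
Every panel with center $q$ has a position $\pi$ such that $(\pi,q)$ is rigid, and either $\pi$ is the middle position or $(\pi,q)$ is not crowded.
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:positions}. Between any two positions, $x$ or $z$ changes sides with respect to $pqr$. By Lemma~\ref{lem:sides}, each of the junctions $(p,q)$ and $(q,r)$ is active in at most one position.

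If both are idle in $\pi_2$, take $\pi=\pi_2$. Otherwise we may assume, by symmetry, that $(p,q)$ is active in $\pi_2$. It is then idle in $\pi_1$ and $\pi_3$.

Suppose that $(q,r)$ is idle in $\pi_3$. Then $(\pi_3,q)$ is rigid. At the junction $(p,q)$ of $\pi_3$, the alternative $x$ is misplaced on the right side. By Lemma~\ref{lem:prong}, this junction is not a prong of a right fork, so we may take $\pi=\pi_3$.

Suppose instead that $(q,r)$ is active in $\pi_3$. Then $(\pi_1,q)$ is rigid. At the junction $(q,r)$ of $\pi_1$, the alternative $z$ is misplaced on the left side. By the mirror image of Lemma~\ref{lem:prong}, this junction is not a prong of a left fork, so we may take $\pi=\pi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charging}]
We distribute the right side of \eqref{eq:cover} by four rules. Rules (ii) and (iii) are stated for right forks, and their mirror images apply to left forks.

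\begin{enumerate}[(i)]
\item Each panel charges $1$ to a rigid pair provided by Lemma~\ref{lem:panel}.

\item Let $F$ be a right fork that is not open, and say that $b$ has no short right move in $\omega_a$. The prong in $\omega_a$ then has no rightward slide, so $\wt(F)\le3$. Since this prong is idle, $b$ has no left move in $\omega_a$. Hence either $(\omega_a,b)$ is rigid, or $b$ has a long right move in $\omega_a$ that does not belong to a link. Charge $\wt(F)$ to this rigid pair or long move.

\item Let $F$ be an open right fork. By Lemma~\ref{lem:tips}(2), one of its tips, say $v_a$, lies in an idle component. Charge $\wt(F)$ to this component. A rightward slide at the prong in $\omega_a$ would make $v_a$ active, so again $\wt(F)\le3$.

\item Contracting the tracks in a component of $\Gamma$ gives a tree whose edges are links that are not slides. If the component has an active junction, root this tree at the track containing it. Otherwise, root it at a track $\tau$ with fewest junctions, and charge $\min\{3,|\tau|\}$ to the component. Every non-root track $\tau$ is idle, and it charges $\min\{3,|\tau|\}$ to a long move of the link joining it to its parent.
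\end{enumerate}

It remains to bound what each object receives.

\emph{Long moves.} A long move that belongs to a link is charged only under (iv), by at most one track. Any other long move is charged only under (ii). A right move of this kind is charged only by a right fork whose prong immediately precedes the moving alternative, and this fork is unique by Lemma~\ref{lem:prong}. Left moves are symmetric. So each long move receives at most $3$.

\emph{Rigid pairs.} By Lemma~\ref{lem:prong}, a rigid pair is charged by at most one right fork and at most one left fork, and by both only if it is crowded. A crowded pair is charged by at most one panel, so it receives at most $3+3+1=7$. Any other rigid pair is charged by at most one fork and three panels, so it receives at most $6$.

\emph{Idle components.} By Lemma~\ref{lem:tips}(3) and its mirror image, an idle component is charged by at most one right fork and at most one left fork. It is also charged by its root track. If no charging fork has weight $3$, the total is at most $2+2+3=7$.

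Suppose that a charging fork, say a right fork, has weight $3$. Then both its prongs are short, so its tip in the component is the junction $(x,u)$ of $\alpha\,axub\,\gamma$. A slide at this junction would have mover $a$ or $b$, contrary to Lemma~\ref{lem:tips}(1). The component therefore has a track with one junction, and the root track charges only $1$. The total is at most $3+3+1=7$.

Summing over all recipients and applying Lemma~\ref{lem:cover}, we obtain $N\le3J+7U+7R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $W\coloneqq\frac12J+U+R$. By \eqref{eq:T} and Theorem~\ref{thm:charging},
\[
T-|\D|=N+\tfrac12J\le7W.
\]
By \eqref{eq:3T},
\[
21T=7(n+1)|\D|+7W\ge(7n+6)|\D|+T.
\]
This proves \eqref{eq:main} for all triple-closed Condorcet domains, and in particular for maximal ones.
\end{proof}

\section{Applications to social choice theory}

\subsection{The maximum size of a Condorcet domain}

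\begin{corollary}\label{cor:size}
For every $n\ge2$,
\begin{equation}\label{eq:ratio}
f(n)\le\frac{20n}{7n+6}\,f(n-1).
\end{equation}
Consequently, $f(n)\le224\,(20/7)^{n-8}$ for $n\ge8$, and $f(n)=O\bigl(n^{-6/7}(20/7)^n\bigr)$. In particular, $\lambda\le20/7$.
\end{corollary}

\begin{proof}
For $n=2$, equality holds in \eqref{eq:ratio}. For $n\ge3$, apply Theorem~\ref{thm:main} to a Condorcet domain of size $f(n)$, which is necessarily maximal. Each term on the left side of \eqref{eq:main} is the size of a Condorcet domain on $n-1$ alternatives, so this side is at most $nf(n-1)$. The remaining statements follow from $f(8)=224$ \cite{LMR24} and
\[
\prod_{k=2}^n\Bigl(1+\frac6{7k}\Bigr)^{-1}=O(n^{-6/7}).\qedhere
\]
\end{proof}

\begin{example}
Iterating \eqref{eq:ratio} from $f(8)=224$ and rounding down gives the upper bounds below. The lower bounds are from \cite{KMRZ26}.
\[
\begin{array}{c|cccc}
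n&9&10&11&12\\ \hline
\text{lower bound}&492&1104&2452&5520\\
\text{upper bound}&584&1536&4071&10856
\end{array}
\]
\end{example}

\subsection{Fishburn's conjecture}

\begin{corollary}\label{cor:Fishburn}
The inequality $f(n+m)\le f(n+1)f(m+1)$ holds for all positive integers $n,m$ with $\min\{n,m\}\le3$.
\end{corollary}

\begin{proof}
By symmetry we may assume that $m\le3$. By \eqref{eq:ratio}, $f(n+m)\le(20/7)^{m-1}f(n+1)$. It remains to note that $1\le f(2)$, $20/7<4=f(3)$, and $400/49<9=f(4)$.
\end{proof}

\subsection{The best possible deletion constant}

Since $8/3>2.591$, the next proposition shows that Fishburn's predicted bound cannot be reached just by sharpening \eqref{eq:main} for triple-closed domains.

\begin{proposition}\label{prop:limit}
For every even $n\ge4$ there is a triple-closed Condorcet domain $\D$ on $n$ alternatives with
\[
\sum_{a\in A}\bigl|\D_{A\setminus\{a\}}\bigr|\le\Bigl(\frac{3n}8+1\Bigr)|\D|.
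\]
\end{proposition}

\begin{proof}
Partition $A$ into pairs $G_1,\dots,G_k$, where $n=2k$. Let $\D$ consist of the preferences in which
\begin{enumerate}[(1)]
\item all of $G_i$ precedes all of $G_j$ whenever $j\ge i+2$;
\item no member of $G_{i+1}$ precedes both members of $G_i$;
\item no member of $G_i$ follows both members of $G_{i+1}$.
\end{enumerate}
These are conditions on triples, so $\D$ is triple-closed. In a triple containing some $G_i$, the third alternative is never first or never last. In any other triple, the alternative from the pair with the largest index is never first. Hence $\D$ is a Condorcet domain.

Each member of $\D$ is obtained exactly once as follows. Order each $G_i$ as $a_ib_i$, form the word $a_1b_1\cdots a_kb_k$, and exchange $b_i$ with $a_{i+1}$ for an arbitrary set of indices $i<k$. In every member, the $k-1$ pairs $\{b_i,a_{i+1}\}$ are adjacent and can be exchanged within $\D$. The pair $G_i$ can be exchanged whenever it is adjacent, which happens in at least a quarter of the members. So the number $n|\D|-T$ of right moves is at least
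\[
\Bigl(k-1+\frac k4\Bigr)|\D|=\Bigl(\frac{5n}8-1\Bigr)|\D|.\qedhere
\]
\end{proof}

\end{document}
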